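# Bootstrap tuning of ordered model selection up to the optimal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spokoiny and Willrich calibrate their "smallest accepted" model selection rule by a wild bootstrap. They prove validity for Gaussian noise, dimension $p\ll n^{1/2}$ and smoothness above $1/4$. We show that the same procedure has the propagation property for sub-Gaussian noise and $p\ll n^{2/3}$, with no smoothness assumption. The exponent $2/3$ is sharp. With leave-one-out residuals the range becomes $p\ll n$. We also show that the minimax rate for reproducing the known-variance critical values over a Hölder class is $\sqrt p\,(n^{-1/2}+n^{-2s})$. These ranges and rates hold up to logarithmic factors. The proofs use an anti-concentration inequality for intersections of arbitrary centred ellipsoids and a Gaussian coupling for quadratic forms.

## 1. Setting and previous results

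We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $\circ$ for the entrywise product.

### The procedure

We observe $Y=f+\varepsilon\in\mathbb R^n$, $n\ge3$. Here $\varepsilon_i=\sigma_i\xi_i$, the $\sigma_i>0$ are unknown, and the $\xi_i$ are independent with
$$
E\xi_i=0,\qquad E\xi_i^2=1,\qquad E\exp(\xi_i^2/\kappa^2)\le2. \tag{1}
$$
Let $\Psi$ be a $p\times n$ matrix of rank $p$ with columns $\Psi_i$. Put $\Sigma=\operatorname{diag}(\sigma_i^2)$ and $S=\Psi\Sigma\Psi^\top$.

The candidate estimators are $K_mY$, where $K_m=T_m\Psi$. The $T_m$ are distinct matrices of the same size, indexed by a finite ordered set $\mathcal M$ with $|\mathcal M|\ge2$. For a *pair* $j=(m',m)$ with $m'>m$, put $T_j=T_{m'}-T_m$ and $K_j=T_j\Psi$. Let $J_m$ be the set of pairs with lower index $m$.

Fix $V\succ0$, $\alpha\in(0,1)$ and $m<\max\mathcal M$, and let $\zeta\sim N(0,V)$. Define a marginal level $u\in[\alpha/|J_m|,\alpha]$ and thresholds $t_j=t_j(\alpha,V)$ by
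$$
P(|T_j\zeta|^2>t_j)=u\quad(j\in J_m),\qquad P(\exists j\in J_m:\ |T_j\zeta|^2>t_j)=\alpha .
$$
The last probability is continuous and strictly increasing in $u$, so the solution is unique. For a fixed $\beta\ge0$, the critical values are
$$
z_j(\alpha,V)=\sqrt{t_j(\alpha,V)}+\beta\sqrt{\mu_j(V)},\qquad \mu_j(V)=\operatorname{tr}(T_jVT_j^\top).
$$
Model $m$ is *accepted* if $|K_jY|\le z_j(\alpha,V)$ for all $j\in J_m$. The smallest accepted model is $\hat m(\alpha,V)$. The *oracle* $m^*$ is the smallest $m$ such that $|K_jf|\le\beta\sqrt{\mu_j(S)}$ for all $j\in J_m$.

With known variances one takes $V=S$. Given variance estimates $\hat v_i$, the bootstrap takes
$$
\hat S=\Psi\operatorname{diag}(\hat v)\Psi^\top,\qquad \hat m=\hat m(\alpha,\hat S).
$$
If $\hat S$ is not positive definite, the thresholds may be set arbitrarily. The actual level of the calibration is
$$
P_m=P\big(\exists j\in J_m:\ |K_j\varepsilon|^2>t_j(\alpha,\hat S)\big).
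$$
The *propagation property* asks that $P_m$ be at most about $\alpha$.

Spokoiny and Willrich [1] choose an $n\times n$ presmoother $\Pi$ and use $\hat v_i=r_i^2$, where $r=(I-\Pi)Y$. This is the wild bootstrap with Gaussian multipliers. Put
$$
B=\Sigma^{-1/2}(I-\Pi)f,\qquad \Upsilon=\Sigma^{-1/2}\Pi\Sigma^{1/2},
$$
and fix $\delta\ge\max_i\sigma_i|S^{-1/2}\Psi_i|$.

In the *regular case*, $\Pi$ is the orthogonal projector onto the row space of $\Psi$, $\max_i\Pi_{ii}=O(p/n)$, and $\max\sigma_i/\min\sigma_i=O(1)$. Then one can take $\delta\asymp\sqrt{p/n}$.

### What was known

The main theorem of [1] (Theorem 3.2 in the arXiv version, whose numbering we use) assumes Gaussian noise and states
$$
P_m\le6\alpha+\sqrt p\,\Delta_0. \tag{2}
$$
Up to logarithmic factors, $\Delta_0=\delta+\|B\|_\infty^2+\delta^2|B|$. In the regular case this requires $p^2\ll n$. If $\|B\|_\infty\asymp p^{-s}$, it also requires $s>1/4$. I know of no later improvement for this procedure. The closest related results are the following.

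* For non-Gaussian data, Spokoiny and Zhilova [2] justify the multiplier bootstrap for a likelihood ratio when $p^3/n$ is small. Zhilova [3] adds a multiplicity correction, at a further logarithmic cost.
* For a single test statistic in growing dimension, see Mammen [4] and Anatolyev and Sølvsten [5]. The leave-out test of [5] has asymptotically valid level even for $p$ proportional to $n$.
* Sharp comparison, anti-concentration and Berry–Esseen bounds are available for one ellipsoid [6, 7] and for polytopes or rectangles [8, 9, 10]. The acceptance regions here are intersections of many ellipsoids with very different spectra.
* Cai and Hu [11] study maxima of $N$ standardised Gaussian quadratic forms. Their general bound for the mass of an interval of length $\eta$ is of order $N\sqrt\eta$. They obtain logarithmic dependence on $N$ under extra spectral conditions: bounded rank, two-sided eigenvalue decay, or large effective rank of every form.

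## 2. Results

We treat four variance estimators. For the first three, assume
$$
\|\Upsilon\|\le\kappa,\qquad\text{every row of }\Upsilon\text{ has norm at most }\kappa\delta,\qquad\|B\|_\infty\le\kappa. \tag{3}
$$
The hypotheses of [1] imply (1) and (3) with $\kappa=3$ whenever (2) is nontrivial.

* **(SW)** $\hat v_i=r_i^2$, the original procedure.
* **(LO)** $\hat v_i=r_i^2/(1-\Pi_{ii})^2$, the leave-one-out correction [12].
* **(H)** $\hat v=[(I-\Pi)\circ(I-\Pi)]^{-1}(r\circ r)$, the estimator of [13].
* **(D)** $\hat v_i=(Y_i-Y_{i'})(Y_i-Y_{i''})$, where $i',i''$ are the two other indices nearest to $i$. This is a cross-product estimator in the spirit of [14]. In place of (3), assume $\kappa^{-1}\le\sigma_i\le\kappa$ and $|f_{i+1}-f_i|\le\kappa n^{-s}$, with $0<s\le1$.

For (H) and (D) some $\hat v_i$ can be negative, and one samples $\zeta\sim N(0,\hat S)$ directly.

Put $V_j=T_jST_j^\top$ and
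$$
L=\log\frac{n|\mathcal M|}{\alpha},\qquad d=\max_j\frac{(\operatorname{tr}V_j)^2}{\|V_j\|_F^2}\in[1,p],
$$
$$
\gamma=\max_i\Big|\frac{E\hat v_i}{\sigma_i^2}-1\Big|,\qquad \gamma_-=\max_i\Big(1-\frac{E\hat v_i}{\sigma_i^2}\Big)_+ .
$$
Constants denoted by $C$ depend only on $\kappa$ and $\beta$.

**Theorem 1.** Assume (1), let $\alpha\le1/6$, and use any of the four estimators under its stated conditions. There is a constant $C$ such that the following holds with
$$
\Delta_-=CL^8(\delta+\sqrt d\,\gamma_-),\qquad \Delta=CL^8(\delta+\sqrt d\,\gamma).
$$

**(a) Propagation and oracle bound.** If $\Delta_-\le1/10$, then $P_m\le\alpha e^{\Delta_-}$ for all $m<\max\mathcal M$. With probability at least $1-\alpha e^{\Delta_-}$, we have $\hat m\le m^*$ and
$$
|K_{\hat m}Y-K_{m^*}Y|\le\sqrt{1+\gamma+\Delta_-}\ \max_{j=(m^*,m)}\Big\{(1+\beta)\sqrt{\operatorname{tr}V_j}+\sqrt{2\|V_j\|\log(|\mathcal M|/\alpha)}\Big\}.
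$$
An empty maximum is zero.

**(b) Two-sided calibration.** If $\Delta\le1/10$, then $\alpha e^{-\Delta}\le P_m\le\alpha e^{\Delta}$ for all $m<\max\mathcal M$. With probability at least $1-e^{-4L}$,
$$
z_j(\alpha e^{\Delta},S)\le z_j(\alpha,\hat S)\le z_j(\alpha e^{-\Delta},S)\quad\text{for all pairs }j. \tag{4}
$$
On this event, $\hat m(\alpha e^{-\Delta},S)\le\hat m\le\hat m(\alpha e^{\Delta},S)$.

**(c) The bias parameters.** If $C\delta\le1$, they obey the following bounds.

| Estimator | bound on $\gamma_-$ | bound on $\gamma$ |
|---|---|---|
| (SW) | $2\max_i\lvert\Pi_{ii}\rvert$ | $2\max_i\lvert\Pi_{ii}\rvert+\kappa^2\delta^2+\Vert B\Vert_\infty^2$ |
| (LO) | $0$ | $C(\delta^2+\Vert B\Vert_\infty^2)$ |
| (H) | $2\Vert B\Vert_\infty^2$ | $2\Vert B\Vert_\infty^2$ |
| (D) | $Cn^{-2s}$ | $Cn^{-2s}$ |

In the regular case, omitting powers of $L$, the errors are as follows.

| Result | propagation error | two-sided error |
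|---|---|---|
| Bound (2), Gaussian noise | at least $p/\sqrt n+\sqrt p\,\Vert B\Vert_\infty^2$ | |
| (SW) | $\sqrt{p/n}+p^{3/2}/n$ | $\sqrt{p/n}+p^{3/2}/n+\sqrt p\,\Vert B\Vert_\infty^2$ |
| (LO) | $\sqrt{p/n}$ | as for (SW) |
| (H) | $\sqrt{p/n}+\sqrt p\,\Vert B\Vert_\infty^2$ | $\sqrt{p/n}+\sqrt p\,\Vert B\Vert_\infty^2$ |
| (D) | $\sqrt{p/n}+\sqrt p\,n^{-2s}$ | $\sqrt{p/n}+\sqrt p\,n^{-2s}$ |

For (SW) and (LO), part (a) needs only a bounded presmoothing bias. Its oracle bound is the known-variance bound of [1, Theorems 2.1 and 2.2], multiplied by $\sqrt{1+\gamma+\Delta_-}$. The error in the level is relative, so $\alpha$ may be polynomially small in $n$. The restriction $\alpha\le1/6$ covers every case in which (2) is nontrivial.

To show sharpness, consider two models $K_0=0$ and $K_1=\Pi=\Psi^\top\Psi$, where $\Psi\Psi^\top=I_p$ and $\Pi_{ii}=p/n<1$ for all $i$. An example is the trigonometric basis on a uniform grid, with $p$ odd. There is only one pair, and we drop its index.

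**Theorem 2.** Consider this example with a fixed $\alpha\le1/6$.

**(a)** Let $f=0$ and $\varepsilon\sim N(0,I_n)$, and use (SW). If $p^{3/2}/n\to c\in(0,\infty]$ as $n\to\infty$, then
$$
P_0\to\Phi\big(c/\sqrt2-\Phi^{-1}(1-\alpha)\big)>\alpha,
$$
where $\Phi$ is the standard normal distribution function. In particular, $P_0\to1$ if $p/n^{2/3}\to\infty$.

**(b)** For $0<s\le1$, consider all laws satisfying (1) with $\kappa=3$, $1\le\sigma_i^2\le2$ and $|f_i-f_k|\le(|i-k|/n)^s$. Let $0<\Delta\le1/10$. Suppose that some statistic $\hat z(Y)$ satisfies
$$
z(\alpha e^{\Delta},S)\le\hat z\le z(\alpha e^{-\Delta},S)
$$
with probability at least $3/4$ under each of these laws. Then
$$
\Delta\ge c_\alpha\sqrt p\,(n^{-1/2}+n^{-2s}),
$$
where $c_\alpha>0$ depends only on $\alpha$.

Thus (D) attains the optimal rate in (4) up to a factor of order $L^8$. The lower bound concerns the reproduction of critical values, not the level alone. The exponent $8$ is not optimised, and the remainder in (2) can be smaller than ours when $p$ is only polylogarithmic. As in [1], bootstrap quantiles are computed without Monte Carlo error.

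The proofs rest on the next two results.

**Theorem 3 (anti-concentration).** Let $g\sim N(0,I_p)$. Let $A_1,\dots,A_N\succeq0$ satisfy $\|A_j\|_F=1$, and put
$$
Z_j=g^\top A_jg-\operatorname{tr}A_j,\qquad R(z)=P(\exists j:\ Z_j>z_j).
$$
If all $z_j\ge-5/6$ and $0<\eta\le1$, then
$$
R(z)-R(z+\eta)\le900\,\eta\,R(z)\log^2\frac{eN}{\eta R(z)} .
$$
Here $\eta$ is added to every coordinate of $z$.

No condition on the dimension, ranks or eigenvalue decay is needed. Section 5 shows that the condition on $z$ holds whenever $R(z)\le1/4$.

**Theorem 4 (coupling).** Assume (1). Let $U$ be a $p\times n$ matrix with $UU^\top=I_p$, whose columns $\omega_i$ satisfy $|\omega_i|\le\delta$. Let $L\ge\max(3,\log n)$ and $L^{3/2}\delta\le1$. One can construct $\xi$ and $g\sim N(0,I_p)$ on one probability space so that, for $X=U\xi$ and every fixed symmetric $A$,
$$
P\big(|X^\top AX-g^\top Ag|>CL^{5/2}\delta\|A\|_F\big)\le e^{-5L}.
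$$

## 3. Standard tools

Below, $g$ is standard Gaussian and $U$ is as in Theorem 4.

**(F1)** (Laurent–Massart [15].) For $A\succeq0$ and $x>0$,
$$
P\big(g^\top Ag>\operatorname{tr}A+2\|A\|_F\sqrt x+2\|A\|x\big)\le e^{-x}.
$$
The threshold is at most $(\sqrt{\operatorname{tr}A}+\sqrt{2\|A\|x})^2$. For $x\ge1$ it is at most $\operatorname{tr}A+4x\|A\|_F$.

**(F2)** (Hoeffding and Hanson–Wright [16].) Under (1), let $a$ be a fixed vector, $D$ a fixed matrix and $x\ge1$. Each of the following bounds fails with probability at most $2e^{-x}$:
$$
|a^\top\xi|\le C\sqrt x\,|a|,\qquad|\xi^\top D\xi-\operatorname{tr}D|\le Cx\|D\|_F.
$$

**(F3)** (Bernstein.) Let $y_i$ be independent and centred, with $E|y_i|^k\le k!\,b^{k-1}/2$ for all integers $k\ge2$. Then, for $x>0$,
$$
P\Big(\|U\operatorname{diag}(y)U^\top\|>C\big(\sqrt{b\delta^2x}+b\delta^2x\big)\Big)\le2pe^{-x}.
$$
This follows from [17, Theorem 6.2], since $(\omega_i\omega_i^\top)^k\preceq\delta^{2k-2}\omega_i\omega_i^\top$. For $b,x\ge1$, the scalar inequality gives $P(|a^\top y|>Cbx|a|)\le2e^{-x}$.

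**(F4)** (Burkholder–Davis–Gundy [18].) For a continuous vector martingale $N$ with $N_0=0$ and $k\ge2$,
$$
\big\|\sup\nolimits_{t\le t_0}|N_t|\big\|_{L^k}\le C\sqrt k\,\big\|(\operatorname{tr}\langle N\rangle_{t_0})^{1/2}\big\|_{L^k}.
$$
The constant is absolute. The vector case follows by applying the scalar case to $g^\top N$, with $g$ independent of $N$, and using Doob's inequality.

**(F5)** If $A$ is symmetric and $a_i=\omega_i^\top A\omega_i$, then
$$
|a|^2\le\delta^2\sum_i|A\omega_i|^2=\delta^2\|A\|_F^2 .
$$
Also $\|U\operatorname{diag}(y)U^\top\|\le\|y\|_\infty$ and $\delta^2\ge p/n$.

## 4. Proof of Theorem 3

Theorem 3 is an analogue for ellipsoids of Nazarov's inequality for polytopes [8]. We first show that a positive quadratic form rarely has a small gradient in the relevant region.

**Lemma 5.** For each $j$ and $b>0$,
$$
P\big(Z_j\ge-5/6,\ |A_jg|^2\le b\big)\le\exp\Big(1-\frac1{288b}\Big).
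$$

*Proof.* Let $\lambda_k\in[0,1]$ be the eigenvalues of $A_j$, so that $\sum\lambda_k^2=1$. For $\theta>0$,
$$
E\exp\big(\theta Z_j-2\theta^2|A_jg|^2\big)=\exp\Big(-\sum_k\phi(\theta\lambda_k)\Big),\qquad\phi(x)=x+\tfrac12\log(1-2x+4x^2).
$$
For $x\ge0$,
$$
\phi'(x)=\frac{2x+4x^2}{1-2x+4x^2}\ge\frac{2x+4x^2}{1+2x+4x^2}\ge\frac{2x+x^2}{(1+x)^2}.
$$
Integrating gives $\phi(x)\ge x^2/(1+x)$. Hence
$$
\sum_k\phi(\theta\lambda_k)\ge\frac{\theta^2}{1+\theta}\ge\theta-1.
$$
By Markov's inequality, the probability in the lemma is at most $\exp(1-\theta/6+2\theta^2b)$. Take $\theta=1/(24b)$. ∎

*Proof of Theorem 3.* Remove any repetitions among the polynomials $Z_j-z_j$. Then $F=\max_j(Z_j-z_j)$ is almost surely attained at a unique index $j^*$. The law of $F$ has no atoms, so
$$
R(z)-R(z+\eta)=P(0<F<\eta).
$$
Put $Z^*=\max_j(Z_j)_+$ and $F_\lambda=\lambda^{-1}\log\sum_je^{\lambda(Z_j-z_j)}$. Let $\pi_j$ be the probability weights proportional to $e^{\lambda(Z_j-z_j)}$. Then $\nabla F_\lambda=2\sum_j\pi_jA_jg$, and
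$$
\operatorname{tr}\nabla^2F_\lambda=2\sum_j\pi_j\operatorname{tr}A_j+\lambda\Big(\sum_j\pi_j|\nabla Z_j|^2-|\nabla F_\lambda|^2\Big)\ge2\sum_j\pi_j\operatorname{tr}A_j .
$$
Consequently $g^\top\nabla F_\lambda-\operatorname{tr}\nabla^2F_\lambda\le2\sum_j\pi_jZ_j\le2Z^*$. This cancellation of the traces is what removes the dimension.

Let $\psi(y)=\min(1,y_+/\eta)$. The field $\psi(F_\lambda)\nabla F_\lambda$ is locally Lipschitz, and it and its derivative grow polynomially. Gaussian integration by parts gives
$$
\eta^{-1}E\big[1\{0<F_\lambda<\eta\}|\nabla F_\lambda|^2\big]
=E\big[\psi(F_\lambda)(g^\top\nabla F_\lambda-\operatorname{tr}\nabla^2F_\lambda)\big]\le2E[\psi(F_\lambda)Z^*].
$$
Let $\lambda\to\infty$. Fatou's lemma on the left and dominated convergence on the right yield
$$
E\big[1\{0<F<\eta\}|A_{j^*}g|^2\big]\le\frac\eta2E\big[1\{F>0\}Z^*\big]. \tag{5}
$$
Write $R=R(z)$ and $\ell=\log(eN/(\eta R))\ge1$. By (F1),
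$$
E[1\{F>0\}Z^*]\le4\ell R+\int_{4\ell}^\infty Ne^{-y/4}\,dy\le6\ell R .
$$
On $\{F>0\}$ we have $Z_{j^*}\ge-5/6$. Split according to whether $|A_{j^*}g|^2$ exceeds $b=1/(288\ell)$. By (5), Lemma 5 and a union bound,
$$
P(0<F<\eta)\le\frac{3\eta\ell R}{b}+Ne^{1-\ell}=864\,\eta\ell^2R+\eta R .\qquad∎
$$

## 5. Stability of the multiplicity correction

Keep the notation of Theorem 3. In this section $\alpha\le1/6$, and $L$ is any number with $L\ge\max(3,\log(N/\alpha))$. Inequalities between vectors are coordinatewise.

Define $q(u)=(q_j(u))_j$ by $P(Z_j>q_j(u))=u$. Put
$$
\Gamma(u)=R(q(u))\in[u,Nu],\qquad c(\alpha)=q(\Gamma^{-1}(\alpha)).
$$
Thus $c(\alpha)$ is the vector of calibrated thresholds for $Z$. Since $\operatorname{Var}Z_j=2$, Cantelli's inequality gives $P(Z_j\le-5/6)\le72/97<3/4$. Therefore
$$
q_j(u)\ge-5/6\qquad(u\le1/4). \tag{6}
$$

**Lemma 6.** If $e^{-2L}\le u\le1/4$ and $0<h\le1/3$, then $q_j(ue^{-h})\le q_j(u)+39Lh$.

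*Proof.* Since $Z_j$ is a convex function of $g$, the function $\Lambda(t)=-\log P(Z_j\le t)$ is convex by Prékopa's theorem. Put $\lambda(u)=-\log(1-u)$. Then $\lambda(u/2)\le\lambda(u)/2$ and
$$
\lambda(u)-\lambda(ue^{-h})\le\frac{uh}{1-u}\le\tfrac43h\lambda(u).
$$
For $t=q_j(u)+3h\,(q_j(u/2)-q_j(u))$, convexity gives
$$
\Lambda(t)\le(1-3h/2)\lambda(u)\le\lambda(ue^{-h}).
$$
Hence $q_j(ue^{-h})\le t$. By (F1) and (6), $q_j(u/2)-q_j(u)\le4\log(2/u)+1\le13L$. ∎

**Lemma 7.** There is an absolute constant $C_1$ with the following property. Let $\eta\ge e^{-L}$ and $\Delta'=C_1L^5\eta\le1/10$. Let each $Z'_j$ be a nonzero positive semidefinite quadratic form in $g$ plus a constant, and suppose that
$$
P\big(\max\nolimits_j|Z_j'-Z_j|>\eta\big)\le e^{-3L}.
$$
Then the calibrated thresholds $c'$ of $Z'$ at level $\alpha$ satisfy
$$
c(\alpha e^{\Delta'})+\eta\le c'\le c(\alpha e^{-\Delta'})-\eta .
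$$

*Proof.* Put $C_0=45000$ and $C_1=468C_0^2$. Suppose that $z\ge-5/6$, $R(z)\ge e^{-2L}$ and $e^{-L}\le y\le1/(C_0L^2)$. The logarithm in Theorem 3 is then at most $5L$, so
$$
R(z+y)\ge R(z)\,(1-C_0L^2y/2)\ge R(z)\,e^{-C_0L^2y}. \tag{7}
$$
The same holds for each single coordinate.

Let $u_0\in[e^{-L},1/6]$ be the marginal level in the calibration of $Z'$. Put $h=C_0L^2\eta\le1/18$ and $u_k=u_0e^{-kh}$ for $|k|\le3$. These levels lie in $[e^{-2L},1/4]$. By (6) and the one-coordinate case of (7),
$$
q(u_k)+\eta\le q(u_{k+1}).
$$
Moreover, $u_k-u_{k+1}\ge e^{-2L}h/2\ge e^{-3L}$. Therefore
$$
P(Z_j'>q_j(u_2))\le u_1+e^{-3L}\le u_0\le u_{-1}-e^{-3L}\le P(Z_j'>q_j(u_{-2})).
$$
This gives $q(u_{-2})\le c'\le q(u_2)$, and hence
$$
q(u_{-3})+\eta\le c'\le q(u_3)-\eta. \tag{8}
$$
Since $P(\exists j:Z_j'>c_j')=\alpha$, it follows that
$$
\Gamma(u_3)-e^{-3L}\le\alpha\le\Gamma(u_{-3})+e^{-3L}.
$$
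By Lemma 6, $q(u_3)\le q(u_{-3})+234Lh$. So (7) gives $\Gamma(u_3)\ge e^{-\Delta'/2}\Gamma(u_{-3})$. As $e^{-3L}\le\alpha\eta\le\alpha(1-e^{-\Delta'/2})$, we obtain
$$
\Gamma(u_3)\ge\alpha e^{-\Delta'},\qquad\Gamma(u_{-3})\le\alpha e^{\Delta'}.
$$
Thus $q(u_3)\le c(\alpha e^{-\Delta'})$ and $q(u_{-3})\ge c(\alpha e^{\Delta'})$. Combine these with (8). ∎

## 6. Proof of Theorem 4

We use the martingale embedding method of Eldan, Mikulincer and Zhai [19]. A separate time change for each coordinate handles the differing laws of the $\xi_i$. Itô's formula then compares the quadratic forms directly.

**Step 1: embedding.** By Skorokhod's theorem there are independent pairs $(W_i,\tau_i)$, each consisting of a Brownian motion and a stopping time, with $\xi_i=W_i(\tau_i)$ and $E\tau_i=1$.

For $0\le t<1$, define $s_i(t)$ by $E(\tau_i\wedge s_i(t))=t$. Put
$$
\mathcal E_i(t)=\{\tau_i>s_i(t)\},\qquad\pi_i(t)=P(\mathcal E_i(t))>0.
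$$
The function $s_i$ is locally Lipschitz, with $s_i'=1/\pi_i$ almost everywhere. The processes $\xi_i(t)=W_i(\tau_i\wedge s_i(t))$ are independent continuous martingales, and
$$
d\langle\xi_i\rangle_t=h_i(t)\,dt,\qquad h_i(t)=1_{\mathcal E_i(t)}/\pi_i(t),\qquad Eh_i(t)=1 .
$$
The variable $\xi_i(t)$ is the conditional mean of $\xi_i$ at time $t$. It equals $\xi_i$ outside $\mathcal E_i(t)$, and this event is known at time $t$. Hence
$$
1-t=E(\xi_i-\xi_i(t))^2\le E[\xi_i^21_{\mathcal E_i(t)}]\le\kappa^2\pi_i(t)\log\frac2{\pi_i(t)} . \tag{9}
$$
The last step uses (1) and Jensen's inequality conditionally on $\mathcal E_i(t)$.

Put $t_0=1-e^{-20L}$. For $t\le t_0$, (9) and the bound $\log x\le\sqrt x$ give $\pi_i(t)\ge e^{-40L}/(2\kappa^4)$. Substituting this into the logarithm in (9), we get
$$
0\le h_i(t)\le\frac1{\pi_i(t)}\le b_t:=\frac{CL}{1-t}. \tag{10}
$$

**Step 2: the Gaussian vector.** The martingale $X_t=\sum_i\omega_i\xi_i(t)$ has covariation density $M_t=U\operatorname{diag}(h(t))U^\top$. By the representation theorem for continuous martingales, on an extension of the space there is a standard Brownian motion $G$ in $\mathbb R^p$ with $dX_t=M_t^{1/2}dG_t$ on $[0,t_0]$. Set
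$$
g=G_1,\qquad D_t=M_t^{1/2}-I,\qquad\mathcal D=\int_0^{t_0}\|D_t\|^2dt .
$$
By (10), (F3) applies to $y_i=h_i(t)-1$ with $b=b_t$. For $y\ge0$ we have $(\sqrt y-1)^2\le\min(|y-1|,|y-1|^2)$. Therefore
$$
P(\|D_t\|^2>Cb_t\delta^2x)\le2pe^{-x}.
$$
Take $k=10L$. Integrating this tail and applying Minkowski's inequality gives
$$
\|\mathcal D\|_{L^k}\le\int_0^{t_0}\frac{CL^2\delta^2}{1-t}\,dt\le CL^3\delta^2. \tag{11}
$$

**Step 3: quadratic forms.** Assume $\|A\|_F=1$. By (F4) and (11), with suprema over $t\le t_0$,
$$
\big\|\sup|A(X_t-G_t)|\big\|_{L^{2k}}\le CL^2\delta,\qquad\big\|\sup|AG_t|\big\|_{L^{2k}}\le C\sqrt L .
$$
Since $L^{3/2}\delta\le1$, also $\|\sup|AX_t|\|_{L^{2k}}\le C\sqrt L$. With $a_i=\omega_i^\top A\omega_i$, Itô's formula reads
$$
X_{t_0}^\top AX_{t_0}-G_{t_0}^\top AG_{t_0}
=2\int_0^{t_0}\big(D_tAX_t+A(X_t-G_t)\big)^\top dG_t+\sum_ia_i\int_0^{t_0}(h_i(t)-1)\,dt .
$$
By (F4) and Cauchy–Schwarz, the $L^k$ norm of the stochastic integral is at most
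$$
C\sqrt k\,\Big\|\mathcal D^{1/2}\sup|AX_t|+\sup|A(X_t-G_t)|\Big\|_{L^k}\le CL^{5/2}\delta .
$$
The integrals $\int_0^{t_0}(h_i-1)\,dt$ are independent and centred, and by (10) they are bounded by $CL^2$. By Hoeffding's inequality and (F5), the last sum has $L^k$ norm at most $C\sqrt k\,L^2|a|\le CL^{5/2}\delta$.

Markov's inequality now bounds the difference at time $t_0$ by $CL^{5/2}\delta$, outside an event of probability $e^{-10L}$.

**Step 4: the last interval.** We have $E|X-X_{t_0}|^2=p(1-t_0)\le e^{-19L}$ and $E|A(X+X_{t_0})|^2\le4$. Thus
$$
E|X^\top AX-X_{t_0}^\top AX_{t_0}|\le2e^{-19L/2}.
$$
Since $\delta\ge n^{-1/2}\ge e^{-L/2}$, this difference exceeds $\delta$ with probability at most $2e^{-9L}$. The same argument applies to $G$. The total exceptional probability is at most $5e^{-9L}\le e^{-5L}$. ∎

## 7. Proof of Theorem 1

Replace $\Psi$ by $S^{-1/2}\Psi$ and $T_m$ by $T_mS^{1/2}$. This changes neither the estimators nor their thresholds, so we may assume $S=I$. Put
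$$
U=\Psi\Sigma^{1/2},\qquad X=U\xi,\qquad A_j=T_j^\top T_j,\qquad\nu_j=\|A_j\|_F .
$$
Then $UU^\top=I$, $|\omega_i|\le\delta$, $|K_j\varepsilon|^2=X^\top A_jX$ and $\operatorname{tr}A_j\le\sqrt d\,\nu_j$. Also $L\ge3$ and $\delta\ge e^{-L/2}$. Taking $C$ large in the theorem, we may assume that $\delta$ is below any prescribed constant depending on $\kappa$.

### 7.1 Perturbing the covariance

**Lemma 8.** Let $M_0\succeq I$, and let $M$ be symmetric with
$$
\|M-M_0\|\le\theta,\qquad|\operatorname{tr}A_j(M-M_0)|\le\theta\nu_j\quad\text{for all pairs }j.
$$
Let $\eta\ge\max(C_2L\theta,e^{-L})$, where $C_2=C_2(\beta)$ is large enough. Suppose that $\Delta'=C_1L^5\eta\le1/10$. Then $M\succ0$, and for all pairs $j$,
$$
t_j(\alpha e^{\Delta'},M_0)+\eta\nu_j\le t_j(\alpha,M)\le t_j(\alpha e^{-\Delta'},M_0)-\eta\nu_j, \tag{12}
$$
$$
\sqrt{t_j(\alpha e^{\Delta'},M_0)+\eta\nu_j/2}+\beta\sqrt{\mu_j(M_0)}\le z_j(\alpha,M)\le z_j(\alpha e^{-\Delta'},M_0). \tag{13}
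$$

*Proof.* We have $\theta<1$, so $M\succ0$. Put
$$
\tilde A_j=M_0^{1/2}A_jM_0^{1/2},\qquad\tilde\nu_j=\|\tilde A_j\|_F,\qquad Q=(M_0^{-1/2}MM_0^{-1/2})^{1/2}.
$$
Since $M_0\succeq I$, we have $\tilde\nu_j\ge\nu_j$ and $\|Q-I\|\le\theta$. The vectors $M_0^{1/2}g$ and $M_0^{1/2}Qg$ have covariances $M_0$ and $M$. For $j\in J_m$, set
$$
Z_j=\frac{g^\top\tilde A_jg-\operatorname{tr}\tilde A_j}{\tilde\nu_j},\qquad Z_j'=\frac{g^\top Q\tilde A_jQg-\operatorname{tr}\tilde A_j}{\tilde\nu_j}.
$$
The matrix of the quadratic form $Z_j'-Z_j$ has Frobenius norm at most $3\theta$. Its trace is $\operatorname{tr}A_j(M-M_0)/\tilde\nu_j$, which lies in $[-\theta,\theta]$. By (F2) for Gaussian variables and a union bound, $\max_j|Z_j'-Z_j|\le C_2L\theta$ outside an event of probability $e^{-3L}$. Lemma 7 gives (12).

Write $\mu=\mu_j(M_0)=\operatorname{tr}\tilde A_j\ge\tilde\nu_j$. The marginal level behind $t_j(\alpha e^{-\Delta'},M_0)$ is at least $e^{-2L}$. By (F1), all thresholds in (12) are therefore at most $\mu+8L\tilde\nu_j\le9L\mu$.

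A gap of $\eta\nu_j/2$ between two numbers in $[0,9L\mu]$ gives a gap of at least $\eta\nu_j/(12\sqrt{L\mu})$ between their square roots. On the other hand,
$$
\beta\big|\sqrt{\mu_j(M)}-\sqrt\mu\big|\le\beta\theta\nu_j/\sqrt\mu .
$$
Hence (12) implies (13) once $C_2\ge12\beta$. ∎

### 7.2 The variance estimators

**Lemma 9.** The bounds in Theorem 1(c) hold. For each of the four estimators, with probability at least $1-e^{-4L}$,
$$
\|\hat S-E\hat S\|\le CL\delta,\qquad|\operatorname{tr}A_j(\hat S-E\hat S)|\le CL\delta\nu_j\quad\text{for all pairs }j. \tag{14}
$$

*Proof.* Put $\chi_i=\hat v_i/\sigma_i^2$ and $\chi^0=\chi-E\chi$, so that $\hat S=U\operatorname{diag}(\chi)U^\top$. There are at most $e^{2L}$ pairs. By (F5), it suffices to show that each of the bounds
$$
\text{(i)}\ \ \|U\operatorname{diag}(\chi^0)U^\top\|\le CL\delta,\qquad\text{(ii)}\ \ |a^\top\chi^0|\le CL|a|\quad(a\in\mathbb R^n\text{ fixed})
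$$
fails with probability at most $e^{-7L}$.

*(SW).* Here $\chi=\rho\circ\rho$ with $\rho=B+(I-\Upsilon)\xi$. If $\Upsilon_i$ denotes the $i$th row of $\Upsilon$, then
$$
E\chi_i=1-2\Pi_{ii}+|\Upsilon_i|^2+B_i^2 . \tag{15}
$$
This gives the bounds on $\gamma$ and $\gamma_-$.

The variable $a^\top\chi$ is a quadratic polynomial in $\xi$. Its linear coefficient $2(I-\Upsilon)^\top(a\circ B)$ has norm at most $C|a|$. Its matrix $(I-\Upsilon)^\top\operatorname{diag}(a)(I-\Upsilon)$ has Frobenius norm at most $C|a|$. So (F2) gives (ii).

For (i), write
$$
\chi_i=(B_i+\xi_i)^2+y_i,\qquad y_i=(\Upsilon\xi)_i^2-2(B_i+\xi_i)(\Upsilon\xi)_i .
$$
The first summands are independent and uniformly sub-exponential. By (F3), their centred contribution is at most $CL\delta$, outside an event of probability $e^{-8L}$. By (F2), outside another such event, $\|\xi\|_\infty\le C\sqrt L$ and $\|\Upsilon\xi\|_\infty\le C\delta\sqrt L$. As $|Ey_i|\le C\delta$, we then have $\|y-Ey\|_\infty\le CL\delta$, and (F5) gives (i). On the same event, $\|\chi^0\|_\infty\le CL$.

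*(LO).* Let $D=\operatorname{diag}(1-\Pi_{ii})$, and note that $|\Pi_{ii}|\le\kappa\delta\le1/2$. This estimator is (SW) for the presmoother $I-D^{-1}(I-\Pi)$. That presmoother has zero diagonal and satisfies (3) with $4\kappa$ in place of $\kappa$. Apply the previous case and (15).

*(H).* Here $\chi=H^{-1}(\rho\circ\rho)$, where
$$
H=(I-\Upsilon)\circ(I-\Upsilon)=I-2\operatorname{diag}(\Pi_{ii})+\Upsilon\circ\Upsilon .
$$
The matrix $\Upsilon\circ\Upsilon$ has row sums at most $\kappa^2\delta^2$ and column sums at most $\kappa^2$. By the Schur test its operator norm is at most $\kappa^2\delta$. Hence $H$ is invertible, and $H^{-1}-I$ has norm at most $C\delta\le1$ on both $\ell_2$ and $\ell_\infty$.

Since $E(\rho\circ\rho)=H\mathbf 1+B\circ B$, we get $E\chi=\mathbf 1+H^{-1}(B\circ B)$. So $\gamma\le2\|B\|_\infty^2$. Bound (ii) follows from the (SW) case with $(H^{-1})^\top a$ in place of $a$. For (i), on the event used above, $\chi^0$ differs from its (SW) counterpart by at most $CL\delta$ in sup norm. Apply (F5).

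*(D).* The indices $i,i',i''$ are distinct, so
$$
E\hat v_i=\sigma_i^2+(f_i-f_{i'})(f_i-f_{i''}),
$$
and $\gamma\le Cn^{-2s}$. The $\chi_i$ are uniformly sub-exponential, and $\chi_i$ depends only on the $\xi_l$ with $|l-i|\le2$. They are therefore independent within each residue class of $i$ modulo $5$. Apply (F3) to each class to obtain (i) and (ii). ∎

### 7.3 Conclusion

As in [1], we enclose the random thresholds between deterministic ones. This deals with the fact that the same data are used for calibration and selection.

*Part (a).* Put
$$
M_0=U\operatorname{diag}\big(\max(E\chi_i,1)\big)U^\top\succeq I .
$$
Then $0\preceq M_0-E\hat S\preceq\gamma_-I$. On the event (14), the matrix $M=\hat S$ satisfies the hypotheses of Lemma 8 with $\theta=CL\delta+\sqrt d\,\gamma_-$.

Take $\eta=C_3L^3(\delta+\sqrt d\,\gamma_-)$ with $C_3$ large, and $\Delta'=C_1L^5\eta$. Choose the constant of the theorem so that $\Delta_-=2\Delta'$.

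Fix $m<\max\mathcal M$ and work on the probability space of Theorem 4. Let $\Omega$ be the event that (14) holds and
$$
\big||K_j\varepsilon|^2-g^\top A_jg\big|\le\eta\nu_j/2\qquad(j\in J_m).
$$
By Lemma 9 and Theorem 4, $P(\Omega^c)\le2e^{-4L}\le\alpha\Delta'/2$.

The set
$$
\mathcal C=\{x:\ x^\top A_jx\le t_j(\alpha e^{\Delta'},M_0)\text{ for all }j\in J_m\}
$$
is deterministic, convex and symmetric. It has $N(0,M_0)$-measure $1-\alpha e^{\Delta'}$. Since $M_0\succeq I$, Anderson's inequality gives $P(g\in\mathcal C)\ge1-\alpha e^{\Delta'}$. The event $\Omega\cap\{g\in\mathcal C\}$ thus has probability at least $1-\alpha e^{2\Delta'}$. On it, (12) and (13) give, for all $j\in J_m$,
$$
|K_j\varepsilon|^2<t_j(\alpha,\hat S),\qquad|K_j\varepsilon|+\beta\sqrt{\mu_j(I)}\le z_j(\alpha,\hat S).
$$
The first inequality proves the bound on $P_m$. The second, with $m=m^*$, shows that $m^*$ is accepted, so $\hat m\le m^*$. If $m^*=\max\mathcal M$, it is always accepted and only (14) is needed.

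If $\hat m<m^*$, take $j=(m^*,\hat m)$ and put $\hat V_j=T_j\hat ST_j^\top$. The model $\hat m$ is accepted, and its marginal level is at least $\alpha/|\mathcal M|$. By (F1),
$$
|K_jY|\le z_j(\alpha,\hat S)\le(1+\beta)\sqrt{\operatorname{tr}\hat V_j}+\sqrt{2\|\hat V_j\|\log(|\mathcal M|/\alpha)} .
$$
Finally, (14) gives $\hat S\preceq(1+\gamma+\Delta_-)I$. This proves the oracle bound.

*Part (b).* Repeat the argument with $M_0=I$ and with $\gamma$ in place of $\gamma_-$, so that $\Delta=2\Delta'$. The upper bound on $P_m$ follows as before. On the event (14), inequality (13) gives (4). Larger critical values can only decrease the selected index, which gives the statement about $\hat m$.

For the lower bound, suppose that $\Omega$ holds and $g^\top A_jg>t_j(\alpha e^{-\Delta'},I)$ for some $j\in J_m$. By (12), $|K_j\varepsilon|^2>t_j(\alpha,\hat S)$. Hence
$$
P_m\ge\alpha e^{-\Delta'}-\alpha\Delta'/2\ge\alpha e^{-2\Delta'}.
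$$

Part (c) was proved in Lemma 9. ∎

## 8. Proof of Theorem 2

*Part (a).* The statistic $|\Pi\varepsilon|^2$ has law $\chi_p^2$. The threshold $\hat t=t(\alpha,\hat S)$ is the conditional upper $\alpha$-quantile of $g^\top\hat Sg$, where $g$ is independent of the data. Since $|r|^2\sim\chi^2_{n-p}$,
$$
\operatorname{tr}\hat S=\frac pn|r|^2=p-\frac{p^2}n+O_P\Big(\frac p{\sqrt n}\Big).
$$
Also $E\|\hat S\|_F^2=\sum_{i,k}\Pi_{ik}^2\,Er_i^2r_k^2\le3p$.

If $c=\infty$, Chebyshev's inequality gives
$$
\hat t\le\operatorname{tr}\hat S+\sqrt{2/\alpha}\,\|\hat S\|_F=p-p^2/n+O_P(\sqrt p).
$$
So $(\hat t-p)/\sqrt p\to-\infty$ in probability, and $P_0\to1$.

If $c<\infty$, then $p\asymp n^{2/3}$. We have $E\hat S=(1-p/n)I$, so Lemma 9 gives $\|\hat S-I\|=o_P(1)$. The conditional variance of $g^\top(\hat S-I)g$ is therefore $o_P(p)$. By the central limit theorem for $\chi_p^2$,
$$
\hat t=\operatorname{tr}\hat S+\sqrt{2p}\,\big(\Phi^{-1}(1-\alpha)+o_P(1)\big).
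$$
Thus $(\hat t-p)/\sqrt{2p}\to\Phi^{-1}(1-\alpha)-c/\sqrt2$ in probability. Slutsky's lemma completes the proof.

*Part (b).* If all $\sigma_i^2$ equal $1+x$, then $z(\cdot,S)=\sqrt{1+x}\,z(\cdot,I)$.

Take one mixture of admissible laws with all variances $1$, and another with all variances $1+x$. Suppose that their total variation distance is below $1/2$. The two intervals required to contain $\hat z$ must then intersect. Hence
$$
1+x\le\Big(\frac{z(\alpha e^{-\Delta},I)}{z(\alpha e^{\Delta},I)}\Big)^2\le\frac{t(\alpha e^{-\Delta},I)}{t(\alpha e^{\Delta},I)} .
$$
Apply Lemma 6 to the single form $A=I_p/\sqrt p$, with $u=\alpha e^\Delta$, $h=2\Delta$, and $L$ replaced by $L_\alpha=\max(3,\log(1/\alpha))$. Together with (6), it gives
$$
t(\alpha e^{-\Delta},I)-t(\alpha e^{\Delta},I)\le78L_\alpha\Delta\sqrt p,\qquad t(\alpha e^{\Delta},I)\ge p-\tfrac56\sqrt p\ge p/6 .
$$
Therefore $\Delta\ge x\sqrt p/(468L_\alpha)$. We use two values of $x$.

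First take $x=n^{-1/2}$, with $f=0$ and Gaussian noise in both laws. The Kullback–Leibler divergence is $\frac n2(x-\log(1+x))\le1/4$. By Pinsker's inequality the total variation distance is below $1/2$.

Next take $x=n^{-2s}/4$, and hide part of the variance in the mean, as in [20]. Let $\varrho_i$ be independent random signs and $g_i$ independent standard normal variables.

* In the first mixture, $f_i=\sqrt x\,\varrho_i$ and $\varepsilon_i=g_i$. Every realisation of $f$ is admissible, because $|f_i-f_k|\le n^{-s}$.
* In the second law, $f=0$ and $\varepsilon_i=g_i+\sqrt x\,\varrho_i$. Here $\xi_i^2\le2g_i^2+1/2$, so (1) holds with $\kappa=3$.

The two distributions of $Y$ coincide. Averaging the two resulting lower bounds on $\Delta$ proves the claim. ∎
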